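\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\tr}{\operatorname{tr}}

\title[Matrices with Exchangeable Entries]{A Short Proof of the Operator-Valued Semicircle Law for Exchangeable Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Banna and C\'ebron that an $N\times N$ matrix with exchangeable noncommutative entries is within $O(N^{-1/2})$ of an operator-valued semicircular element, as measured by Cauchy transforms. The proof works in every tracial $W^*$-probability space, so the finite-dimensionality hypothesis and the dimension factor of the original theorem disappear. We use transpositions to replace the entries by an independent sample, and then write down an approximate column of the resolvent.
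\end{abstract}

\maketitle

\section{Introduction}

Wigner's semicircle law does not need independent entries: by a theorem of Chatterjee \cite{Ch}, exchangeability is enough. Banna and C\'ebron \cite{BC} carried this over to exchangeable elements $x_{ij}$ of a tracial $W^*$-probability space $(\M,\tau)$. Their main theorem \cite[Theorem 3.6]{BC} assumes that $\M$ is a direct integral of factors of dimension at most $d$. It bounds the difference between the Cauchy transform of $(2N)^{-1/2}(x_{ij}+x_{ji}^*)_{i,j=1}^N$ and that of an explicit operator-valued semicircular element by
\begin{equation}\label{eq:BC}
C d^{2}\,\frac{(|z|\vee \|x_{11}\|_\infty\vee 1)^4}{(\Im(z)\wedge 1)^6}\,\frac{1}{\sqrt{N}},
\end{equation}
with $C$ universal. The purpose of this paper is to give a simpler proof. It needs no assumption on $\M$, and it yields the bound $93\,(\|x_{11}\|_\infty\vee1)^3(\Im(z)\wedge1)^{-4}N^{-1/2}$; see Theorem \ref{thm:main}.

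The argument of \cite{BC}, which is the only earlier proof we know, passes through a Gaussian matrix. Its first half follows Chatterjee and combines a martingale change of variables, the Lindeberg method and a Gaussian interpolation. Its second half uses a reduction to matrix algebras, Gaussian integration by parts and concentration, bounds on partial transposes, and the stability argument of Haagerup and Thorbj{\o}rnsen \cite{HT}. Today the second half could be replaced by an appeal to the intrinsic freeness theory of \cite{BBvH}, itself a substantial result. The first half would remain, since the universality theorems of \cite{BvH,Tropp} concern independent summands and the bounds of \cite{BM} concern free ones.

Our proof has two ingredients and uses no Gaussian variables. The first compares the exchangeable family with a sample drawn from it with replacement. One transposition turns each step of the comparison into a mixed second difference, and Taylor's formula bounds it. The second treats the resulting matrix $W$, whose entries are independent. The usual method shows that the resolvent nearly solves the semicircular equation, and must then prove that this equation is stable. We start from the exact solution $s$ and build a column $u$ whose $i$th coordinate is $s$ and for which $(z-W)u$ is close to the basis vector $e_i$. The only stability needed is then $\|(z-W)^{-1}\|_\infty\le 1/\Im(z)$.

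Both ingredients have antecedents. Replacing summands one at a time is Lindeberg's idea \cite{Li}. Its use for Cauchy transforms in $(\M,\tau)$, and the idea of comparing exchangeable operators with random ones, are taken from \cite{BC}. Transpositions are a standard tool for permutation statistics \cite{Bo}, and they also enter the estimates of \cite[Section 7]{BC}. Our column comes from the Schur complement formula, which is used with algebra-valued coefficients in \cite{An,FM}, for example. Written out, it is the self-avoiding path expansion that goes back to Feenberg \cite{Fe}, with each diagonal resolvent entry replaced by $s$. It is also related to Sodin's proof of Wigner's law by non-backtracking walks \cite{So}, and to the resolvent-weighted non-backtracking operators of Bordenave and Collins \cite{BoC}. The identity \eqref{eq:q} that controls it is standard in the analysis of the Dyson equation; see \cite{AEK}.

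Section \ref{sec:prelim} collects notation. The two ingredients are proved in Sections \ref{sec:resampling} and \ref{sec:independent}, and are combined in Section \ref{sec:exchangeable}. Section \ref{sec:gaussian} is not needed for the main theorem. It shows that the Gaussian approximation of general exchangeable sums, \cite[Theorem 3.5]{BC}, also follows quickly from the first ingredient.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

We list here the notation and the standard facts on which the proofs rest.

\medskip
\paragraph*{\bf Norms and random elements}
Throughout, $(\M,\tau)$ and $(\N,\varphi)$ are von Neumann algebras with faithful normal tracial states, and $\M\otimes\N$ carries the trace $\tau\otimes\varphi$. We write $\|x\|_p=\tau(|x|^p)^{1/p}$, and $\|x\|_\infty$ for the operator norm. As in \cite{BC}, $x\otimes^*a$ stands for $x\otimes a+x^*\otimes a^*$, so that $\|x\otimes^*a\|_p\le2\|x\|_p\|a\|_p$. The normalized trace on $M_N(\C)$ is $\tr_N$. For a column $u\in\M^N$ we put $|u|^2=u^*u=\sum_ku(k)^*u(k)\in\M$. In Sections \ref{sec:resampling} and \ref{sec:matrices}, all random elements take finitely many values, so $\E$ is a finite convex combination.

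\medskip
\paragraph*{\bf Cauchy transforms}
We fix $z\in\C$ with $v:=\Im(z)>0$. For $h$ self-adjoint, the resolvent $R_h=(z-h)^{-1}$ has norm at most $1/v$. We denote its trace by $f(h)$, whichever tracial algebra contains $h$. The derivative $f^{(p)}(h)[h_1,\dots,h_p]$ is the sum of the traces of $R_hh_{\sigma(1)}R_h\cdots h_{\sigma(p)}R_h$ over all permutations $\sigma$. Hence, by H\"older's inequality,
\begin{equation}\label{eq:derivatives}
\big|f^{(p)}(h)[h_1,\dots,h_p]\big|\le\frac{p!}{v^{p+1}}\,\|h_1\|_p\cdots\|h_p\|_p .
\end{equation}
In particular, $|f(h)-f(h')|\le v^{-2}\|h-h'\|_1$.

\medskip
\paragraph*{\bf Exchangeability}
A family $x_1,\dots,x_n\in\M$ is \emph{exchangeable} if permuting it does not change its joint $*$-moments under $\tau$. The norm $\|x_k\|_\infty=\lim_m\|x_k\|_{2m}$ is then the same for all $k$. Moreover, for any permutation $\sigma$, any indices $k_1,\dots,k_n$ and any $a_1,\dots,a_n\in\N$,
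\begin{equation}\label{eq:symmetry}
f\Big(\sum_j x_{k_j}\otimes^*a_j\Big)=f\Big(\sum_j x_{\sigma(k_j)}\otimes^*a_j\Big),
\end{equation}
because the two arguments are bounded self-adjoint elements with the same moments.

\medskip
\paragraph*{\bf Semicircular elements}
Let $\B\subset\M$ be a unital von Neumann subalgebra and let $S$ be a centered $\B$-valued semicircular element with completely positive variance $\eta:\B\to\B$. Its Cauchy transform is $\tau[R_S]=\tau(s)$, where $s=E_\B[R_S]\in\B$. All we use about $S$ is its characteristic equation \cite[Theorem 4.1.12]{Sp}:
\begin{equation}\label{eq:dyson}
(z-\eta(s))\,s=1,\qquad \Im(s)\le0 .
\end{equation}

\section{The Lindeberg method by transpositions}\label{sec:resampling}

This section shows that an exchangeable family may be replaced by independent uniform draws from the same family. Note that condition \eqref{eq:partial} below holds whenever the coefficients $a_i$ are orthogonal in $L^2(\N,\varphi)$.

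\begin{proposition}\label{prop:resampling}
Let $x_1,\dots,x_n\in\M$ be exchangeable and let $a_1,\dots,a_n\in\N$. Put $K=\|x_1\|_\infty$ and $\alpha_p=\max_i\|a_i\|_p$, and assume that
\begin{equation}\label{eq:partial}
\|a_1+\dots+a_m\|_2^2\le n\alpha_2^2\qquad\text{for all }m\le n .
\end{equation}
If $J_1,\dots,J_n$ are independent and uniform on $\{1,\dots,n\}$, then
\[
\Big|\E f\Big(\sum_i x_{J_i}\otimes^*a_i\Big)-f\Big(\sum_i x_i\otimes^*a_i\Big)\Big|
\le 16\sqrt n\,\frac{K^2\alpha_2^2}{v^3}+72\,n\,\frac{K^3\alpha_3^3}{v^4}.
\]
\end{proposition}

\begin{proof}
The difference telescopes into $\sum_i\Delta_i$ where, for each fixed $i$,
\[
\Delta_i=\frac1n\sum_{k=1}^n\E\big[f(h+x_k\otimes^*a_i)-f(h+X)\big],
\]
with $X=x_i\otimes^*a_i$ and $h=\sum_{j<i}x_j\otimes^*a_j+\sum_{j>i}x_{J_j}\otimes^*a_j$.
Apply \eqref{eq:symmetry} with $\sigma$ the transposition of $i$ and $k$. Since $(\sigma(J_j))_{j>i}$ has the same law as $(J_j)_{j>i}$, we get
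\[
\E f(h+x_k\otimes^*a_i)=\E f(h+D_k+X)\qquad\text{and}\qquad \E f(h)=\E f(h+D_k),
\]
where $D_k=(x_i-x_k)\otimes^*a_k$ for $k<i$, and $D_k=0$ for $k\ge i$. Therefore
\[
\Delta_i=\frac1n\sum_{k<i}\E\big[f(h+D_k+X)-f(h+X)-f(h+D_k)+f(h)\big].
\]
The bracket equals $\int_0^1\!\int_0^1f''(h+tD_k+t'X)[D_k,X]\,dt\,dt'$. We have $\|X\|_3\le2K\alpha_3$ and $\|D_k\|_3\le4K\alpha_3$. So, by \eqref{eq:derivatives}, the bracket differs from $f''(h)[D_k,X]$ by at most
\[
\frac{6}{v^4}\,\|D_k\|_3\,\|X\|_3\,\frac{\|D_k\|_3+\|X\|_3}{2}\le144\,\frac{K^3\alpha_3^3}{v^4}.
\]
The terms $f''(h)[D_k,X]$ add up to $f''(h)[\sum_{k<i}D_k,X]$. For $k,l<i$, exchangeability gives $\tau[(x_i-x_k)^*(x_i-x_l)]=c\,(1+\delta_{kl})$ with $c=\frac12\|x_1-x_2\|_2^2\le2K^2$. Hence
\[
\Big\|\sum_{k<i}D_k\Big\|_2^2\le4c\,\Big(\Big\|\sum_{k<i}a_k\Big\|_2^2+\sum_{k<i}\|a_k\|_2^2\Big)\le16\,nK^2\alpha_2^2 .
\]
As $\|X\|_2\le2K\alpha_2$, another use of \eqref{eq:derivatives} gives
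\[
|\Delta_i|\le\frac{16}{\sqrt n}\,\frac{K^2\alpha_2^2}{v^3}+144\,\frac{i-1}{n}\,\frac{K^3\alpha_3^3}{v^4},
\]
and it remains to sum over $i$.
\end{proof}

\section{Operator-valued matrices}\label{sec:matrices}

\subsection{Independent entries}\label{sec:independent}
We now compare the resolvent of a matrix with independent entries directly with the solution of \eqref{eq:dyson}. Inequalities between elements of $\M$ refer to the usual order on self-adjoint operators.

\begin{proposition}\label{prop:independent}
Let $\kappa\ge0$, let $\eta:\M\to\M$ be a positive linear map of norm at most $\kappa^2$, and let $s\in\M$ satisfy \eqref{eq:dyson}. Let $W=(w_{ij})$ be a random self-adjoint element of $M_N(\M)$ with zero diagonal and independent entries above the diagonal. Assume that, for all $i\ne j$ and $b\in\M$,
\[
\E[w_{ij}]=0,\qquad \E[w_{ij}\,b\,w_{ji}]=\frac{\eta(b)}{N},\qquad \|w_{ij}\|_\infty\le\frac{\kappa}{\sqrt N}.
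\]
Then, for every $i$,
\[
\big\|\E[(R_W)_{ii}]-s\big\|_\infty\le\sqrt{\frac3N}\,\Big(\frac{\kappa^2}{v^3}+\frac{\kappa^3}{v^4}\Big).
\]
\end{proposition}

\begin{proof}
Replacing $(z,W,\kappa,\eta,s)$ by $(z/v,W/v,\kappa/v,\eta/v^2,vs)$, we may assume that $v=1$. Put $q=-\Im(s)\ge0$. The imaginary part of $z-\eta(s)$ is $1+\eta(q)\ge1$, so this element is invertible and its inverse $s$ has norm at most $1$. Since $s^*\Im(s^{-1})s=-\Im(s)$, we have
\begin{equation}\label{eq:q}
s^*(1+\eta(q))\,s=q,\qquad q\le1,\qquad \eta(q)\le\kappa^2 .
\end{equation}

\smallskip
\noindent{\bf Step 1: an approximate column.}
For $I\subset\{1,\dots,N\}$, let $W_I$ be $W$ with the rows and columns outside $I$ set to zero. For $i\in I$, write $I'=I\setminus\{i\}$ and define columns in $\M^N$, by induction on $|I|$, by
\begin{equation}\label{eq:u}
u_i^I=\Big(e_i+\sum_{j\in I'}u_j^{I'}w_{ji}\Big)s,\qquad r_i^I=(z-W_I)\,u_i^I-e_i .
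\end{equation}
The sum is empty when $|I|=1$, which also starts each induction below. Both columns vanish outside $I$ and depend only on $W_I$, and $u_i^I(i)=s$.

Fix $I$ and $i$, and abbreviate $u_i^I,r_i^I,u_j^{I'},r_j^{I'}$ to $u,r,u_j,r_j$. From now on $j$ and $k$ range over $I'$. The residual obeys a recursion of the same form as $u$:
\begin{equation}\label{eq:r}
r=\Big(e_i\,\epsilon+\sum_jr_jw_{ji}\Big)s,\qquad
\epsilon=\eta(s)-\sum_{j,k}t_{kj},\qquad t_{kj}=w_{ik}\,u_j(k)\,w_{ji}.
\end{equation}
Indeed, $r(i)=(z-\sum_{j,k}t_{kj})s-1=\epsilon s$ by \eqref{eq:dyson}. On the coordinates in $I'$, the column $(z-W_I)e_i$ equals $-\sum_je_jw_{ji}$ and the column $(z-W_I)u_j$ equals $e_j+r_j$, so the terms $e_jw_{ji}$ cancel.

The $w_{ji}$ are centered, and independent of each other and of $W_{I'}$. Also $u_j(i)=r_j(i)=0$. All cross terms therefore drop out, and
\begin{align}
\E|u|^2&=s^*\Big(1+\frac1N\sum_j\eta\big(\E|u_j|^2\big)\Big)s,\label{eq:u2}\\
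\E|r|^2&=s^*\Big(\E|\epsilon|^2+\frac1N\sum_j\eta\big(\E|r_j|^2\big)\Big)s.\label{eq:r2}
\end{align}
By \eqref{eq:q}, \eqref{eq:u2} and induction, $\E|u_i^I|^2\le q\le1$ for all $I$ and $i\in I$.

\smallskip
\noindent{\bf Step 2: the error at one index.}
Let $\ell=N-|I'|$, so that $1\le\ell\le N$. Since $t_{jj}=w_{ij}sw_{ji}$ has mean $\eta(s)/N$,
\[
\epsilon=\frac{\ell}{N}\,\eta(s)-\sum_j\big(t_{jj}-\E t_{jj}\big)-\sum_{j<k}\big(t_{jk}+t_{kj}\big).
\]
The terms on the right are labelled by the distinct sets $\emptyset$, $\{j\}$, $\{j,k\}$. Given two of them, $a$ and $b$, some $j$ belongs to exactly one of the labels. The corresponding term vanishes on averaging over $w_{ji}$ alone, while the other does not involve $w_{ji}$. Thus $\E[a^*b]=0$. Furthermore, by Step 1,
\[
\sum_{j,k}\E|t_{kj}|^2\le\frac{\kappa^2}{N}\sum_j\E\big[w_{ij}|u_j|^2w_{ji}\big]
=\frac{\kappa^2}{N^2}\sum_j\eta\big(\E|u_j|^2\big)\le\frac{\kappa^4}{N}.
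\]
Using $\E|t-\E t|^2=\E|t|^2-|\E t|^2$ and $|t+t'|^2\le2|t|^2+2|t'|^2$, we obtain
\[
\E|\epsilon|^2\le\frac{\kappa^4\ell^2}{N^2}+\frac{2\kappa^4}{N}\le\gamma\ell,\qquad\text{where }\gamma=\frac{3\kappa^4}{N}.
\]

\smallskip
\noindent{\bf Step 3: the total error.}
We claim that $\E|r|^2\le\gamma(\ell+\kappa^2)q$. By induction on $|I|$, each $r_j$ satisfies this with $\ell+1$ in place of $\ell$. Then \eqref{eq:r2}, Step 2 and \eqref{eq:q} give
\begin{align*}
\E|r|^2&\le\gamma\,s^*\big(\ell+(\ell+1+\kappa^2)\,\eta(q)\big)s\\
&\le\gamma(\ell+\kappa^2)\,s^*(1+\eta(q))\,s=\gamma(\ell+\kappa^2)\,q,
\end{align*}
as claimed. Now take $I=\{1,\dots,N\}$, so that $\ell=1$. The column $R_Wr=u-R_We_i$ has $i$th coordinate $s-(R_W)_{ii}$, and $\|R_W\|_\infty\le1$. Hence
\[
\big|s-\E[(R_W)_{ii}]\big|^2\le\E\big|s-(R_W)_{ii}\big|^2\le\E|r|^2\le\frac{3\kappa^4(1+\kappa^2)}{N}.\qedhere
\]
\end{proof}

\begin{remark}
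Definition \eqref{eq:u} is easy to guess. By the Schur complement formula, the true columns $(z-W_I)^{-1}e_i$ satisfy the same recursion, with the diagonal entry $((z-W_I)^{-1})_{ii}$ in place of the last factor $s$.
\end{remark}

\subsection{Exchangeable entries}\label{sec:exchangeable}
The main theorem follows by putting the two propositions together.

\begin{theorem}\label{thm:main}
Let $(\M,\tau)$ be any tracial $W^*$-probability space and let $\ux=(x_{ij})_{1\le i,j\le N}$ be an exchangeable family of $n=N^2$ elements of $\M$. Put $K=\|x_{11}\|_\infty$, $\mu=\frac1n\sum_{i,j}x_{ij}$ and $\bar x_{ij}=x_{ij}-\mu$, and define
\[
[A(\ux)]_{ij}=\frac{x_{ij}+x_{ji}^*}{\sqrt{2N}},\qquad
\eta(b)=\frac1{2n}\sum_{i,j=1}^N\big(\bar x_{ij}\,b\,\bar x_{ij}^*+\bar x_{ij}^*\,b\,\bar x_{ij}\big).
\]
Let $\B$ be the smallest unital von Neumann subalgebra of $\M$ that is stable under $\eta$, and let $S$ be a centered $\B$-valued semicircular element of variance $\eta$. Then, for every $z$ with $v=\Im(z)>0$,
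\[
\big|(\tau\otimes\tr_N)[R_{A(\ux)}]-\tau[R_S]\big|
\le\Big(\frac{5K}{v^2}+\frac{22K^2}{v^3}+\frac{66K^3}{v^4}\Big)\frac1{\sqrt N}
\le93\,\frac{(K\vee1)^3}{(v\wedge1)^4}\,\frac1{\sqrt N}.
\]
\end{theorem}

In particular, the bound \eqref{eq:BC} of \cite[Theorem 3.6]{BC} holds with $C=93$.

\begin{proof}
We have $A(\ux)=\sum_{i,j}x_{ij}\otimes^*a_{ij}$, where $a_{ij}=E_{ij}/\sqrt{2N}$ and the $E_{ij}$ are the matrix units. These coefficients are orthogonal, with $\alpha_2^2=1/(2N^2)$ and $\alpha_3^3=2^{-3/2}N^{-5/2}$. Let $\uy=(y_{ij})$ consist of $n$ independent uniform draws from the list $\ux$. By Proposition \ref{prop:resampling},
\[
\big|f(A(\ux))-\E f(A(\uy))\big|\le\frac{8K^2}{v^3N}+\frac{26K^3}{v^4\sqrt N}.
\]

Put $\bar y_{ij}=y_{ij}-\mu$ and $\kappa=2\sqrt2K$, so that the entries of $A(\bar\uy)$ are centered and have norm at most $\kappa/\sqrt N$. Let $W$ be $A(\bar\uy)$ with its diagonal set to zero. Then $A(\uy)-W$ is the sum of that diagonal and of $(2N)^{-1/2}(\mu+\mu^*)\otimes\sum_{i,j}E_{ij}$. Since $\|\sum_{i,j}E_{ij}\|_1=1$, \eqref{eq:derivatives} gives
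\[
\big|f(A(\uy))-f(W)\big|\le\frac{\kappa+\sqrt2K}{v^2\sqrt N}\le\frac{5K}{v^2\sqrt N}.
\]

For $i\ne j$, the elements $\bar y_{ij}$ and $\bar y_{ji}$ are independent and centered, so
\[
\E[w_{ij}\,b\,w_{ji}]=\frac1{2N}\,\E\big[\bar y_{ij}\,b\,\bar y_{ij}^*+\bar y_{ji}^*\,b\,\bar y_{ji}\big]=\frac{\eta(b)}N .
\]
The map $\eta$ is positive and has norm at most $4K^2\le\kappa^2$. Thus Proposition \ref{prop:independent} applies with $s=E_\B[R_S]$. Applying $\tau$ and averaging over $i$, we find
\[
\big|\E f(W)-\tau[R_S]\big|\le\Big(\frac{14K^2}{v^3}+\frac{40K^3}{v^4}\Big)\frac1{\sqrt N}.
\]
The three estimates add up to the stated bound.
\end{proof}

\section{Gaussian approximation of exchangeable sums}\label{sec:gaussian}

The longest part of the original proof establishes a comparison with Gaussian operators that is valid for arbitrary coefficients. We did not need it, but it has its own interest, and we recover it here from Proposition \ref{prop:resampling}.

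\begin{theorem}\label{thm:gaussian}
Let $x_1,\dots,x_n\in\M$ be exchangeable and let $a_1,\dots,a_n\in\N$ be arbitrary. Put $K=\|x_1\|_\infty$, $\alpha_p=\max_i\|a_i\|_p$, $a=\sum_ia_i$, $\mu=\frac1n\sum_ix_i$ and $\bar x_i=x_i-\mu$. Let $y_i=n^{-1/2}\sum_kg_{ik}\bar x_k$, where the $g_{ik}$ are independent standard real Gaussian variables. Then, with a universal constant $C$,
\[
\Big|f\Big(\sum_ix_i\otimes^*a_i\Big)-\E f\Big(\sum_iy_i\otimes^*a_i\Big)\Big|
\le C\Big(\frac{K\|a\|_1}{v^2}+\sqrt n\,\frac{K^2\alpha_2^2}{v^3}+n\,\frac{K^3\alpha_3^3}{v^4}\Big).
\]
\end{theorem}

Since $\alpha_3^3\le\alpha_\infty\alpha_2^2$, this implies \cite[Theorem 3.5]{BC}, and it shows that the fourth-order term there can be dropped.

\begin{proof}
Wick's formula gives $\E\|y_i\|_4^4\le3(2K)^4$, whence $\E\|y_i\|_p^p\le(3K)^p$ for $1\le p\le4$. With $\bar a_i=a_i-a/n$, we have
\begin{align*}
\sum_ix_i\otimes^*a_i&=\sum_i\bar x_i\otimes^*\bar a_i+\mu\otimes^*a,\\
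\sum_iy_i\otimes^*a_i&=\sum_iy_i\otimes^*\bar a_i+\Big(\frac1n\sum_iy_i\Big)\otimes^*a .
\end{align*}
By \eqref{eq:derivatives}, discarding the last term in both lines costs at most $8K\|a\|_1/v^2$.

Reordering the $\bar a_i$ changes neither $f(\sum_i\bar x_i\otimes^*\bar a_i)$ nor $\E f(\sum_iy_i\otimes^*\bar a_i)$, because the $\bar x_i$ are exchangeable and the $y_i$ are i.i.d. We use the classical greedy order. If $b$ is the sum of the $\bar a_i$ chosen so far, the remaining ones add up to $-b$. One of them thus has $\operatorname{Re}\varphi(b^*\bar a_i)\le0$, and we choose it next. In this order $\|\sum_{i\le m}\bar a_i\|_2^2\le\sum_{i\le m}\|\bar a_i\|_2^2$ for all $m$. So Proposition \ref{prop:resampling} applies to $(\bar x_i)$ and $(\bar a_i)$, with $K$ and $\alpha_p$ at most doubled. Within the stated error, it replaces $\sum_i\bar x_i\otimes^*\bar a_i$ by $\sum_iU_i$, where $U_i=Z_{iJ_i}$ and $Z_{ik}=\bar x_k\otimes^*\bar a_i$. We take the $J_i$ independent of the $g_{ik}$.

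The rest is Lindeberg's original argument. Both $U_i$ and $V_i=y_i\otimes^*\bar a_i=n^{-1/2}\sum_kg_{ik}Z_{ik}$ are centered, and for every bilinear form $Q$,
\[
\E\,Q(U_i,U_i)=\frac1n\sum_kQ(Z_{ik},Z_{ik})=\E\,Q(V_i,V_i).
\]
The element $h=\sum_{j<i}U_j+\sum_{j>i}V_j$ is independent of $(U_i,V_i)$. Taylor's formula at $h$ and \eqref{eq:derivatives} therefore give
\[
\big|\E f(h+U_i)-\E f(h+V_i)\big|\le\frac{\E\|U_i\|_3^3+\E\|V_i\|_3^3}{v^4}\le C\,\frac{K^3\alpha_3^3}{v^4}.
\]
Summing over $i$ completes the proof.
\end{proof}

\end{document}
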